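\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\q{\mathfrak{q}}
\def\ii{\mathrm{i}}
\def\T{\mathcal{T}}
\def\Vol{\mathrm{Vol}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title[A short proof of Park's formula]
{A short proof of Park's formula for the Reidemeister torsion of hyperbolic 3-manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Park's equality between Reidemeister torsion, volume, and the Zograf infinite product of a hyperbolic 3-manifold with cusps. It uses neither Ruelle nor Selberg zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Park \cite{Park}. That theorem computes the modulus of a Reidemeister torsion of a cusped hyperbolic 3-manifold from its volume, its closed geodesics, and the shapes of its cusps.

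The statement needs some notation. Let $M$ be an oriented complete hyperbolic 3-manifold of finite volume, with holonomy $\rho:\pi_1(M)\to\mathrm{PSL}(2,\mathbb{C})$ and \emph{complex volume} $\mathbb{V}(M)=\Vol(M)+2\pi^2\ii\,\mathrm{CS}(M)$. For a loxodromic element $\gamma$ of complex length $\ell_\gamma+\ii\theta_\gamma$, put $\q_\gamma=e^{-(\ell_\gamma+\ii\theta_\gamma)}$. The \emph{Zograf infinite product} is
\[
F_n(M)=\prod_{[\gamma]}\prod_{j=n}^\infty(1-\q_\gamma^j),\qquad n>2 .
\]
Here and below, $[\gamma]$ runs over the conjugacy classes of primitive loxodromic elements of $\pi_1(M)$, that is, over the oriented prime closed geodesics.

Suppose that $M=M_0$ has $h$ cusps, with torus sections $T_1,\dots,T_h$. Fix a basis $(m_i,l_i)$ of $H_1(T_i,\mathbb{Z})$ whose holonomy is conjugate to the pair $z\mapsto z+1$, $z\mapsto z+\tau_i$ with $\mathrm{Im}\,\tau_i>0$. Let $\rho^{2(n-1)}$ be the composition of $\rho$ with $\mathrm{Sym}^{2(n-1)}\mathbb{C}^2$. The curves $m_i$ determine a basis of $H_*(M_0,\rho^{2(n-1)})$, and hence a Reidemeister torsion $\T(M_0,\rho^{2(n-1)},\{m_i\})$; see Subsection \ref{ss:torsion}. Finally, let $\eta(\tau)=e^{\pi\ii\tau/12}\prod_{j\ge1}(1-e^{2\pi\ii j\tau})$ be the Dedekind eta function.

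\begin{theorem}[Park]\label{t:main}
For every oriented complete hyperbolic $3$-manifold $M_0$ of finite volume with $h$ cusps and every integer $n\geq3$,
\begin{equation}\label{e:main}
\left|\T(M_0,\rho^{2(n-1)},\{m_i\})\prod_{i=1}^h\eta(\tau_i)^2\right|^{-1}
=\left|\exp\left(\frac1\pi\Big(n^2-n+\frac16\Big)\mathbb{V}(M_0)\right)F_n(M_0)\right| .
\end{equation}
\end{theorem}

We keep the plan of \cite{Park}, which builds on the work of Menal-Ferrer and Porti \cite{MFP}: prove a formula for closed manifolds, apply it to Dehn fillings of $M_0$, and obtain $\eta$ from the core geodesics. Both halves of this plan become simpler.

For closed manifolds, Park passes through the value at $0$ of a Ruelle zeta function, outside the region where its product converges. This route needs the meromorphic continuation and functional equations of \cite{BO}, Wotzke's theorem \cite{Wot}, and a special value formula from \cite{Park17}. None of these is used here. For $n>2$, the geodesic side of the trace formula for the heat operator can be integrated term by term, and the result is exactly the series for $-\log|F_n|$.

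For the limit, we fill along the slopes $km_i+l_i$ only, and we allow complex coefficients in the cycles that normalize the torsion. Since $(km_i+l_i)/k\to m_i$, the limit of the torsion then follows from the continuity of a determinant. This replaces the asymptotic change of basis that \cite{Park} takes from \cite{MFP}. Yoshida's theorem \cite{Y} is not needed either. The surgery formula and the convergence of the geodesic products, which \cite{Park} also quotes from \cite{MFP}, are proved here. What remains as input is M\"uller's equality of analytic and Reidemeister torsion, the Selberg trace formula, Thurston's Dehn filling theorem, and the formula for $\eta(-1/\tau)$, together with the standard facts needed to set these up. All of them already underlie Park's proof.

Several ingredients have precedents. Computing torsion by the trace formula goes back to Fried \cite{Fr}. The heat trace identity \eqref{e:heat} is a form of one in \cite{Wot} and \cite[\S7]{Mu12}. M\"uller and Pfaff \cite{MP} already work with the heat trace in place of the Ruelle zeta function; they evaluate the volume term and estimate the geodesic term, which we sum exactly. The surgery formula \eqref{e:surgery} is due to \cite{Po,MFP}, and Lemma \ref{l:product} is a case of the continuity of the length spectrum established in \cite[\S6]{MFP}.

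Section 2 states the results that we quote. Section 3 treats closed manifolds, and Section 4 proves Theorem \ref{t:main}. Section 5 shows that the same argument gives Park's companion formula for odd symmetric powers.

\section{Basic materials}

Throughout, $V=\mathrm{Sym}^{2(n-1)}\mathbb{C}^2$ and $c_n=\frac1\pi(n^2-n+\frac16)$. A loxodromic element $\gamma$ acts on $V$ with eigenvalues $\q_\gamma^j$, $j=1-n,\dots,n-1$.

\subsection{Hyperbolic Dehn filling}
Write $M_0=\Gamma\backslash\mathbf{H}^3$. Let $X\subset M_0$ be the compact submanifold bounded by the tori $T_i$, and identify $\pi_1(X)$ with $\Gamma$. For $k\ge1$, form a closed manifold $M_k$ by gluing to each $T_i$ a solid torus with meridian $km_i+l_i$. The core of this solid torus is homotopic to $m_i$. We use Thurston's theorem in the following form; see \cite[Chapters 5 and 6]{T}, \cite{NZ} and \cite[Chapter E]{BP}.

\begin{theorem}[Thurston]\label{t:Thurston}
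For large $k$, there is a hyperbolic structure $M_k=\Gamma_k\backslash\mathbf{H}^3$ in which the cores are geodesics, and $\Vol(M_k)\to\Vol(M_0)$. The structures and their holonomies $\rho_k:\Gamma\twoheadrightarrow\Gamma_k$ can be chosen with the following properties.
\begin{enumerate}[\rm(a)]
\item $\rho_k(\gamma)\to\gamma$ for each $\gamma\in\Gamma$, and every accumulation point of a sequence $g_k\in\Gamma_k$ lies in $\Gamma$.
\item There are $o\in\mathbf{H}^3$ and $\varepsilon,R>0$, independent of $k$, such that each nontrivial element of $\Gamma_k$ moves $o$ by at least $\varepsilon$, and $X\subset M_k$ lies within distance $R$ of the image of $o$.
\item $\rho_k(m_i)$ and $\rho_k(l_i)$ are simultaneously conjugate to $z\mapsto e^{u}z$ and $z\mapsto e^{\tau_{i,k}u}z$, where $(k+\tau_{i,k})u=2\pi\ii$ and $\tau_{i,k}\to\tau_i$.
\end{enumerate}
\end{theorem}

Part (a) is algebraic and geometric convergence, and (b) is a weak form of the convergence of the metrics on $X$. By (c), the $i$-th core has
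\begin{equation}\label{e:core}
\q_{i,k}:=\q_{\rho_k(m_i)}=e^{2\pi\ii\tilde\tau_{i,k}},\qquad \tilde\tau_{i,k}=-\frac1{k+\tau_{i,k}} .
\end{equation}
In particular $\q_{i,k}\to1$.

\subsection{Counting closed geodesics}\label{ss:count}
Suppose that every nontrivial element of a Kleinian group moves $o$ by at least $\varepsilon$. A closed geodesic of length at most $L$ that passes within distance $R$ of the image of $o$ is represented by an element moving $o$ by at most $L+2R$. The balls of radius $\varepsilon/2$ about the orbit of $o$ are disjoint. Comparing volumes, the number of such geodesics is at most
\begin{equation}\label{e:count}
C(\varepsilon,R)\,e^{2L}.
\end{equation}
In a manifold of finite volume, one $R$ works for all closed geodesics. Hence $F_n$ converges absolutely for $n>2$.

\subsection{Reidemeister torsion}\label{ss:torsion}
We follow the convention of \cite{Park}. Let $C$ be a finite chain complex of complex vector spaces, with bases $\mathbf{c}_p$ of $C_p$ and cycles $\mathbf{h}_p$ representing bases of $H_p(C)$. Its torsion is
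\begin{equation}\label{e:def}
\T(C)=\prod_p\,[\partial\mathbf{s}_{p+1},\mathbf{h}_p,\mathbf{s}_p/\mathbf{c}_p]^{(-1)^p}\in\mathbb{C}^*/\{\pm1\}.
\end{equation}
Here $\mathbf{s}_p\subset C_p$ is any family that $\partial$ maps to a basis of $\partial C_p$, and the bracket is the determinant of the change of basis. Keeping the $\mathbf{s}_p$ fixed shows that the torsion of an acyclic complex depends continuously on the boundary matrices. Torsion is multiplicative in short exact sequences of compatibly based acyclic complexes \cite[Theorem 3.1]{Mi}. For the cellular chains of a compact manifold with coefficients in a unimodular representation, it is invariant under subdivision \cite{Mi}.

Let $\chi:\Gamma\to\mathrm{SL}(V)$ be a representation for which the vectors fixed by $\pi_1(T_i)$ form a line $\mathbb{C}w_i$, for each $i$. An ordinary cycle $z$ of $T_i$ with complex coefficients gives a cycle $w_i\otimes z$ of $C(X,\chi)=V\otimes_{\mathbb{C}\Gamma}C(\tilde X)$. Given $1$-cycles $z_i$ of $T_i$, suppose that the $2h$ cycles $w_i\otimes z_i$ and $w_i\otimes T_i$ form a basis of $H_*(X,\chi)$. We then write $\T(X,\chi,\{z_i\})$ for the resulting torsion. It depends only on the homology classes of the $z_i$. By \eqref{e:def}, it is unchanged when $w_i$ is rescaled, and it is homogeneous of degree $-1$ in each $z_i$. For $\chi=\rho^{2(n-1)}$ and $z_i=m_i$ these cycles are a basis \cite[Proposition 4.6]{MFP}, and this is the definition of the torsion in Theorem \ref{t:main}.

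Let $\widehat C(\chi,\{z_i\})$ be obtained from $C(X,\chi)$ by adjoining basis vectors $a_i$ in degree $2$ and $b_i$ in degree $3$, with
\[
\partial a_i=w_i\otimes z_i,\qquad \partial b_i=w_i\otimes T_i .
\]
By the long exact sequence, $\widehat C$ is acyclic exactly when these $2h$ cycles are a basis of $H_*(X,\chi)$. In that case, adding the $a_i$ to $\mathbf{s}_2$ and the $b_i$ to $\mathbf{s}_3$ in \eqref{e:def} gives
\begin{equation}\label{e:hat}
\T(X,\chi,\{z_i\})=\T\big(\widehat C(\chi,\{z_i\})\big).
\end{equation}

\subsection{Analytic torsion and the trace formula}
Let $M$ be closed. Lift its holonomy to $G=\mathrm{SL}(2,\mathbb{C})$, so that $\theta_\gamma$ is defined modulo $4\pi$, and put $K=\mathrm{SU}(2)$. Normalize the Casimir element $\Omega$ of the real group $G$ so that $-\Omega$ is the nonnegative Laplacian on functions on $\mathbf{H}^3$. It acts on $V$ by the scalar $2n(n-1)$. For a finite-dimensional unitary representation $\nu$ of $K$, let $A_\nu$ be the operator induced by $-\Omega$ on sections of the associated bundle over $M$.

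The flat bundle defined by $\rho^{2(n-1)}$ is acyclic \cite[VII.6.7]{BW}. With the admissible metric of \cite{MM}, its Laplacian on $p$-forms is given by Kuga's lemma \cite[II.2.5]{BW}:
\begin{equation}\label{e:Kuga}
\Delta_p=A_{\nu_p}+2n(n-1),\qquad \nu_p=\Lambda^p\mathbb{C}^3\otimes V|_K ,
\end{equation}
where $K$ acts on $\mathbb{C}^3$ through $\mathrm{SO}(3)$. M\"uller's theorem \cite[Theorem 1]{Mu93} says that
\begin{equation}\label{e:CM}
\log|\T(M,\rho^{2(n-1)})|=\mathcal{M}(\Theta),\qquad \Theta(t)=\frac12\sum_{p=0}^3(-1)^pp\,\Tr e^{-t\Delta_p}.
\end{equation}
Here $\mathcal{M}(f)$ is the derivative at $s=0$ of the continuation of $\Gamma(s)^{-1}\int_0^\infty t^{s-1}f(t)\,dt$.

Write the character of $\nu$ at $\mathrm{diag}(e^{\ii\theta/2},e^{-\ii\theta/2})$ as $\sum_{j\in\frac12\mathbb{Z}}d_je^{\ii j\theta}$. The Selberg trace formula for the heat operator (\cite{Wa}, \cite[\S4]{Mu12}) is
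\begin{equation}\label{e:trace}
\Tr e^{-tA_\nu}=\sum_jd_j\,e^{(j^2-1)t}\big(I_j(t)+H_j(t)\big),
\end{equation}
where
\[
I_j(t)=\Vol(M)\,\frac{1+2j^2t}{(4\pi t)^{3/2}},\qquad
H_j(t)=\sum_{[\gamma]}\sum_{r=1}^\infty \ell_\gamma\,\frac{|\q_\gamma|^r\cos(jr\theta_\gamma)}{|1-\q_\gamma^r|^2}\,\frac{e^{-(r\ell_\gamma)^2/4t}}{\sqrt{4\pi t}} .
\]
We have used $d_j=d_{-j}$ and carried out the Gaussian integrals over the principal series. On the series with parameters $(j,\lambda)$, the operator $-\Omega$ equals $\lambda^2+1-j^2$ and the Plancherel density is $(\lambda^2+j^2)/4\pi^2$.

\section{Case of closed hyperbolic 3-manifolds}

The following is \cite[Theorem 3.1]{Park}. We allow half-integers $n$ for use in Section \ref{s:odd}; the exponent $j$ in $F_n$ always runs over $n,n+1,\dots$.

\begin{theorem}\label{t:closed}
Let $M$ be a closed oriented hyperbolic $3$-manifold, with its holonomy lifted to $\mathrm{SL}(2,\mathbb{C})$. For $n\in\frac12\mathbb{Z}$ with $n>2$,
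\[
|\T(M,\rho^{2(n-1)})\,F_n(M)|=e^{-c_n\Vol(M)} .
\]
\end{theorem}

\begin{proof}
Both $\Lambda^1\mathbb{C}^3$ and $\Lambda^2\mathbb{C}^3$ have character $1+2\cos\theta$. So $\sum_p(-1)^pp\,\nu_p$ has character
\[
(2\cos\theta-2)\sum_{j=1-n}^{n-1}e^{\ii j\theta}=2\cos n\theta-2\cos(n-1)\theta .
\]
By \eqref{e:Kuga} and \eqref{e:trace},
\begin{equation}\label{e:heat}
\Theta=e^{-(n-1)^2t}(I_n+H_n)-e^{-n^2t}(I_{n-1}+H_{n-1}).
\end{equation}

Let $a>1$. Since $\Gamma(-\frac32)=\frac43\sqrt\pi$ and $\Gamma(-\frac12)=-2\sqrt\pi$, we have
\begin{equation}\label{e:I}
\mathcal{M}(e^{-a^2t}I_j)=\frac{\Vol(M)}{2\pi}\Big(\frac{a^3}3-j^2a\Big).
\end{equation}
Next, the integral $\int_0^\infty e^{-a^2t-\ell^2/4t}(4\pi t)^{-1/2}\,dt/t=e^{-a\ell}/\ell$ gives
\begin{equation}\label{e:H}
\mathcal{M}(e^{-a^2t}H_j)=\int_0^\infty e^{-a^2t}H_j(t)\,\frac{dt}t
=\sum_{[\gamma]}\sum_{r=1}^\infty\frac1r\,\frac{|\q_\gamma|^{r(a+1)}\cos(jr\theta_\gamma)}{|1-\q_\gamma^r|^2}.
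\end{equation}
Indeed, $a+1>2$, so the sum and the integral converge absolutely by \eqref{e:count}. This justifies the second equality. They still converge absolutely after inserting $t^s$ with $|s|\le1$, because for each $\delta>0$ we have $|t^s|\le C_\delta\, e^{\delta(a^2t+\ell^2/4t)}$ for all lengths $\ell$ of closed geodesics of $M$. The Mellin transform is thus holomorphic at $s=0$, and the first equality follows from $\Gamma(s)^{-1}=s+O(s^2)$.

According to \eqref{e:heat}, we subtract the values at $(j,a)=(n-1,n)$ from those at $(j,a)=(n,n-1)$. From \eqref{e:I} we get
\[
\frac{\Vol(M)}{2\pi}\Big(\frac{(n-1)^3-n^3}3-n(n-1)\Big)=-c_n\Vol(M).
\]
From \eqref{e:H}, with $z=\q_\gamma^r$, the coefficient of $1/r$ is
\[
\frac{\mathrm{Re}\,(z^n-z^n\bar z)}{|1-z|^2}=\mathrm{Re}\,\frac{z^n}{1-z}=\mathrm{Re}\sum_{j=n}^\infty\q_\gamma^{jr}.
\]
Summing over $r$ and $[\gamma]$ gives $-\log|F_n(M)|$. Hence $\mathcal{M}(\Theta)=-c_n\Vol(M)-\log|F_n(M)|$, and \eqref{e:CM} finishes the proof.
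\end{proof}

\section{Case of manifolds with cusps and even symmetric powers}\label{s:even}

Let $n\ge3$ be an integer, and put $\chi_k=\rho_k^{2(n-1)}$. We find the limits of the torsion and of the Zograf product of $M_k$ after the factors due to the cores have been removed.

\begin{lemma}\label{l:torsion}
As $k\to\infty$,
\[
k^h\,|\T(M_k,\chi_k)|\prod_{i=1}^h\prod_{j=1}^{n-1}|1-\q_{i,k}^j|^{-2}\ \longrightarrow\ |\T(M_0,\rho^{2(n-1)},\{m_i\})| .
\]
\end{lemma}

\begin{proof}
The group $\rho_k(\pi_1(T_i))$ is generated by the loxodromic element $\rho_k(m_i)$, so its fixed vectors in $V$ form a line $\mathbb{C}w_{i,k}$. Every limit of these lines consists of vectors fixed by the parabolic element $\rho(m_i)$, and those form a single line $\mathbb{C}w_i$. We may therefore assume that $w_{i,k}\to w_i$.

Triangulate $X$ so that simple curves in the classes $km_i+l_i$ are subcomplexes. Then $M_k$ is obtained from $X$ by attaching, for each $i$, a meridian disc $e_i^2$ and a $3$-cell $e_i^3$. For suitable lifts and orientations, $\partial\tilde e_i^2$ is a lift of $km_i+l_i$, and $\partial\tilde e_i^3$ is $\pm(m_i-1)\tilde e_i^2$ plus a lift of the fundamental cycle of $T_i$. As $w_{i,k}$ is fixed by $\pi_1(T_i)$, the chains $a_i=w_{i,k}\otimes\tilde e_i^2$ and $b_i=w_{i,k}\otimes\tilde e_i^3$ together with $C(X,\chi_k)$ span a subcomplex
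\[
\widehat C(\chi_k,\{km_i+l_i\})\subset C(M_k,\chi_k).
\]
On both $e_i^2$ and $e_i^3$, use the same basis of $V$ beginning with $w_{i,k}$; the two changes of basis cancel in \eqref{e:def}. The quotient complex is the direct sum over $i$ of two copies of $V/\mathbb{C}w_{i,k}$, in degrees $3$ and $2$, with boundary map given by the action of $\pm(m_i-1)$. This map has the nonzero eigenvalues $\pm(\q_{i,k}^j-1)$, $0<|j|<n$. So the quotient is acyclic. Since $C(M_k,\chi_k)$ is acyclic, so is the subcomplex. Multiplicativity and \eqref{e:hat} give
\begin{equation}\label{e:surgery}
|\T(M_k,\chi_k)|=|\T(X,\chi_k,\{km_i+l_i\})|\prod_{i=1}^h\prod_{j=1}^{n-1}|\q_{i,k}|^{-j}\,|1-\q_{i,k}^j|^2 .
\end{equation}

Now fix one triangulation of $X$ and cycles representing $m_i$ and $l_i$. The boundary matrices of $\widehat C(\chi_k,\{m_i+l_i/k\})$ converge to those of the acyclic complex $\widehat C(\rho^{2(n-1)},\{m_i\})$. By homogeneity and continuity,
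\[
k^h\,|\T(X,\chi_k,\{km_i+l_i\})|=|\T(X,\chi_k,\{m_i+l_i/k\})|\longrightarrow|\T(M_0,\rho^{2(n-1)},\{m_i\})| .
\]
The lemma follows from \eqref{e:surgery}, because $|\q_{i,k}|\to1$.
\end{proof}

\begin{lemma}\label{l:product}
As $k\to\infty$,
\[
|F_n(M_k)|\prod_{i=1}^h\prod_{j=n}^\infty|1-\q_{i,k}^j|^{-2}\ \longrightarrow\ |F_n(M_0)| .
\]
\end{lemma}

\begin{proof}
Let $P_k$ be the set of primitive classes of $\Gamma_k$ other than the $2h$ classes of the oriented cores. The left side is the modulus of the part of $F_n(M_k)$ indexed by $P_k$. Every geodesic in $P_k$ meets $X$, since a loop in a solid torus is homotopic to a multiple of the core. By Theorem \ref{t:Thurston}(b), the bound \eqref{e:count} holds for $P_k$ uniformly in $k$. Hence the classes of length greater than $L\geq1$ contribute $O(e^{(2-n)L})$ to the logarithm of either side, uniformly in $k$.

Fix $L$ outside the length spectrum of $M_0$, and let $\gamma_1,\dots,\gamma_N$ represent the primitive loxodromic classes of $\Gamma$ of length less than $L$. Since $\rho_k(\gamma_a)\to\gamma_a$, it suffices to prove the following: for large $k$, the elements $\rho_k(\gamma_a)$ represent the classes in $P_k$ of length less than $L$, each exactly once.

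We use one observation. \emph{If elements $g_k\in\Gamma_k$, given for infinitely many $k$, move $o$ by a bounded amount, then there is $\gamma\in\Gamma$ with $g_k=\rho_k(\gamma)$ for infinitely many $k$.} Indeed, by Theorem \ref{t:Thurston}(a) a subsequence converges to some $\gamma\in\Gamma$. Along it $\rho_k(\gamma)^{-1}g_k\to1$, so this element is eventually trivial by Theorem \ref{t:Thurston}(b).

For large $k$, the $\rho_k(\gamma_a)$ have length less than $L$ and their axes stay at bounded distance from $o$. They are not cores, whose lengths tend to $0$. It remains to show that none of the following happens for infinitely many $k$.

\emph{(i) $\rho_k(\gamma_a)=g_k^{r_k}$ with $g_k\in\Gamma_k$ and $r_k\ge2$.} The root $g_k$ has the same axis and a smaller length, so $g_k=\rho_k(\gamma)$ infinitely often. In the limit $\gamma$ commutes with $\gamma_a$, so $\gamma=\gamma_a^d$ for an integer $d$. Then $\rho_k(\gamma_a)^{dr_k-1}=1$, which is impossible.

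\emph{(ii) $g_k\rho_k(\gamma_a)g_k^{-1}=\rho_k(\gamma_b)$ with $g_k\in\Gamma_k$ and $a\ne b$.} Here $g_k$ maps the first axis to the second. After multiplying $g_k$ on the left by a power of $\rho_k(\gamma_b)$, we may assume that it moves $o$ by a bounded amount. In the limit, an element of $\Gamma$ conjugates $\gamma_a$ to $\gamma_b$, which is impossible.

\emph{(iii) Some class in $P_k$ of length less than $L$ contains no $\rho_k(\gamma_a)$.} This class has a representative $g_k$ moving $o$ by at most $L+2R$, so $g_k=\rho_k(\gamma)$ infinitely often. The element $\gamma$ is not conjugate into any $\pi_1(T_i)$, because $g_k$ is not conjugate to a power of a core. So $\gamma$ is loxodromic, of length at most $L$, and it is primitive because $g_k$ is. Thus $\gamma$ is conjugate to some $\gamma_a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Recall that $|\eta(-1/\tau)|^2=|\tau|\,|\eta(\tau)|^2$ and $|\eta(\tau+1)|=|\eta(\tau)|$. With \eqref{e:core}, this gives for each $i$
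\begin{equation}\label{e:eta}
\frac1k\prod_{j=1}^\infty|1-\q_{i,k}^j|^2=\frac{|\eta(\tilde\tau_{i,k})|^2}{k\,|\q_{i,k}|^{1/12}}
=\frac{|k+\tau_{i,k}|}{k\,|\q_{i,k}|^{1/12}}\,|\eta(\tau_{i,k})|^2\ \longrightarrow\ |\eta(\tau_i)|^2 .
\end{equation}
Multiply the limits in Lemmas \ref{l:torsion} and \ref{l:product} and the $h$ limits \eqref{e:eta}. The powers of $k$ and the factors $|1-\q_{i,k}^j|$ cancel, leaving
\[
|\T(M_k,\chi_k)\,F_n(M_k)|\ \longrightarrow\ |\T(M_0,\rho^{2(n-1)},\{m_i\})\,F_n(M_0)|\prod_{i=1}^h|\eta(\tau_i)|^2 .
\]
By Theorem \ref{t:closed}, the left side equals $e^{-c_n\Vol(M_k)}$, which tends to $e^{-c_n\Vol(M_0)}=|e^{-c_n\mathbb{V}(M_0)}|$. This proves \eqref{e:main}.
\end{proof}

\section{Case of manifolds with cusps and odd symmetric powers}\label{s:odd}

Fix an acyclic spin structure on $M_0$. This is a lift of $\rho$ to $\mathrm{SL}(2,\mathbb{C})$ for which each $\pi_1(T_i)$ contains an element of trace $-2$; for such a lift, $H_*(M_0,\rho^{2n-1})=0$ \cite[\S\S3--4]{MFP}. Choose the bases $(m_i,l_i)$ so that $m_i$ has trace $-2$ and $l_i$ has trace $2$. Put $G_n=F_{n+1/2}$, and let
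\[
\theta_{00}(0,\tau)=\sum_{j\in\mathbb{Z}}e^{\pi\ii j^2\tau},\qquad \theta_{01}(0,\tau)=\theta_{00}(0,\tau+1).
\]
The following is \cite[Theorem 5.1]{Park}, with the choice of bases made explicit. The choice matters, since replacing $l_i$ by $l_i+m_i$ exchanges the two theta functions.

\begin{theorem}
For every integer $n\ge2$,
\[
\left|\T(M_0,\rho^{2n-1})\prod_{i=1}^h\frac{\theta_{01}(0,\tau_i)}{\eta(\tau_i)}\right|^{-1}
=\left|\exp\left(\frac1\pi\Big(n^2-\frac1{12}\Big)\mathbb{V}(M_0)\right)G_n(M_0)\right| .
\]
\end{theorem}

\begin{proof}
As $\Gamma$ is finitely presented, the $\rho_k$ have lifts converging to the given one. Take $k$ odd. By Theorem \ref{t:Thurston}(c), the lift sends $m_i^kl_i$ to $(-1)^ke^{\pi\ii}=1$, so it descends to $\pi_1(M_k)$. Moreover $\q_{i,k}^{1/2}=-e^{\pi\ii\tilde\tau_{i,k}}$.

We repeat Section \ref{s:even} with $n+\frac12$ in place of $n$, noting that $c_{n+1/2}=\frac1\pi(n^2-\frac1{12})$. Lemma \ref{l:product} is unchanged. In Lemma \ref{l:torsion} there are no fixed vectors. The subcomplex is then $C(X,\chi_k)$ itself, whose torsion tends to $\T(M_0,\rho^{2n-1})$; the exponents are $j=\frac12,\dots,n-\frac12$, and the factor $k^h$ is absent. Finally, \eqref{e:eta} is replaced by
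\[
\prod_{j=0}^\infty|1-\q_{i,k}^{j+1/2}|^2
=|\q_{i,k}|^{1/24}\left|\frac{\theta_{00}(0,\tilde\tau_{i,k})}{\eta(\tilde\tau_{i,k})}\right|
=|\q_{i,k}|^{1/24}\left|\frac{\theta_{01}(0,\tau_{i,k})}{\eta(\tau_{i,k})}\right|
\ \longrightarrow\ \left|\frac{\theta_{01}(0,\tau_i)}{\eta(\tau_i)}\right| .
\]
The first equality is Jacobi's product $\theta_{00}(0,\tau)=\prod_{j\ge1}(1-e^{2\pi\ii j\tau})(1+e^{\pi\ii(2j-1)\tau})^2$. The second holds because $\theta_{00}(0,\tau)/\eta(\tau)$ is invariant under $\tau\mapsto-1/\tau$ and $k$ is odd. For both facts about $\theta_{00}$, see \cite[Chapter I]{Mum}. Multiplying the limits and applying Theorem \ref{t:closed} proves the formula.
\end{proof}

\end{document}
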